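\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\J}{{\mathbf{J}}}
\newcommand{\EC}{{\mathcal{EC}}}
\newcommand{\dee}{{\rm d}}
\newcommand{\scap}[2]{\langle#1, #2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The degenerate C.~Neumann system: \\
       reduction, and convexity by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A quadratic potential on $S^n$ with multiple eigenvalues is invariant under
a product of orthogonal groups.
Dullin and Han{\ss}mann reduced this symmetry, obtaining the Rosochatius
system, and used the discriminant locus of a hyperelliptic curve to show
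that the image of the Energy--Casimir mapping is convex at high energy.
We give short proofs of both results.
The reduction theorems are derived from the $\mathfrak{sl}(2,\R)$ relations
of a single eigenspace.
Convexity needs only the inequality $2ab \le a^2+b^2$ and the intermediate
value theorem.
This argument determines the image exactly, works at every energy and for
all multiplicities, and gives a rate for the convergence to the limiting
polyhedron.
\end{abstract}

\section{Introduction}

The motion of a point on a sphere in a quadratic potential was integrated
for $S^2$ by C.~Neumann~\cite{neumann}.
For $S^n$ we refer to Moser~\cite{moser}.
The system is called degenerate when some of the distinct eigenvalues
$b_0 < \ldots < b_\ell$ of the potential have multiplicity $m_\sigma \ge 2$.
Liu~\cite{liu} showed that it remains integrable, and
Vuk~\cite{vuk08,vuk13} linearised its flow on generalised Jacobians.
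When all eigenvalues are double, dividing out the rotations is known to give
the system of Rosochatius~\cite{rosochatius},
see~\cite{moser,macfarlane,vuk08}.

Dullin and Han{\ss}mann~\cite{DH} carried out the regular and the singular
reduction by $G = O(m_0) \times \ldots \times O(m_\ell)$ for arbitrary
multiplicities and related the result to the Rosochatius system.
They then considered the energy $H$ together with the total angular momenta
$J_\sigma$ of the eigenspaces.
Their convexity theorems state that the image of $(H,J)$ is convex for
sufficiently large energy $h$, that so is the image under $J$ of the energy
surface, and that the boundary of the latter tends to a convex polyhedron as
$h \to \infty$.
The proof separates the variables and parametrises the discriminant locus of
the resulting hyperelliptic curve.
The critical energy is then differentiated implicitly twice, and the sign of
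its Hessian is estimated.
We know of no later proof.

Our main result is that, for $\ell \ge 1$, an admissible pair $(h,j)$ is a
value of $(H,J)$ if and only if
\[
   2h \;\ge\; \beta + 2 \sum_{\sigma=0}^{\ell}
   \sqrt{b_\sigma - \beta}\; |j_\sigma|
   \qquad \mbox{for all } \beta \le b_0 \,.
\]
These conditions are visibly convex.
Their necessity takes one line, and for sufficiency we write down a point of
the phase space.
No restriction on the energy arises, and vanishing momenta and simple
eigenvalues are included.

The right hand side is not new.
At its critical point in $\beta$ it is twice the energy of a relative
equilibrium.
In this role it appears, up to normalisation, in~\cite[Section~4.2]{DH},
where a second Hessian computation shows that this energy is convex in~$j$.
It appeared earlier for circular strings in the work of Arutyunov, Russo and
Tseytlin~\cite[(3.16), (3.17)]{ART}.
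What we add is its use, for \emph{every} $\beta$, as a bound on the whole
phase space.
The device of completing a square against conserved quantities is familiar
from Bogomolny's bound~\cite{bogomolny}, and the study of the energy at fixed
momentum goes back to Smale~\cite{smale}.

Sections~\ref{sec:neumann} and~\ref{sec:orthogonal} fix the notation and
contain two lemmas, from which the reduction theorems of~\cite{DH} follow in
Sections~\ref{sec:reduction} and~\ref{sec:rosochatius}.
The ingredients of this part are those of~\cite{DH} (for the invariants see
also~\cite{LMS}).
The saving is that no mapping has to be checked against the Dirac bracket.
The larger simplification is the proof of convexity in
Section~\ref{sec:convexity}, which can be read directly after
Section~\ref{sec:setting}.
The separation of variables and the action integrals of~\cite{DH} are
neither used nor rederived.

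\section{The Neumann System}
\label{sec:neumann}

\subsection{Hamiltonian and momenta}
\label{sec:setting}

Split $\R^{n+1} = \R^{m_0} \oplus \ldots \oplus \R^{m_\ell}$ into eigenspaces
and write $x = (x_0, \ldots, x_\ell)$ and $y = (y_0, \ldots, y_\ell)$ with
$x_\sigma, y_\sigma \in \R^{m_\sigma}$.
Sums run over $\sigma = 0, \ldots, \ell$ unless indicated otherwise.
We assume that the potential is not constant, $\ell \ge 1$, and that
$K = \{ \sigma : m_\sigma \ge 2 \}$ is not empty.
With $C_1 = |x|^2$ and $C_2 = \scap{x}{y}$, the phase space and the
Hamiltonian are
\[
   T^*S^n = \{ C_1 = 1, \; C_2 = 0 \} \,, \qquad
   H = \frac12 \sum \left( |y_\sigma|^2 + b_\sigma |x_\sigma|^2 \right) .
\]
The equations of motion read
\begin{equation} \label{eqn:motion}
   \ddot x_\sigma = (\lambda - b_\sigma) x_\sigma \,, \qquad
   \lambda = \sum \left( b_\sigma |x_\sigma|^2 - |\dot x_\sigma|^2 \right) .
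\end{equation}
The factor $O(m_\sigma)$ of $G$ acts simultaneously on $x_\sigma$ and
$y_\sigma$.
We write $\widetilde G$ for the product of the factors with $\sigma \in K$.
The equivariant momentum mapping $\J$ on $T^*S^n$ has the components
$x_\sigma \wedge y_\sigma$, $\sigma \in K$, whose lengths are
\[
   J_\sigma = \sqrt{W_\sigma} \,, \qquad
   W_\sigma = |x_\sigma|^2 |y_\sigma|^2 - \scap{x_\sigma}{y_\sigma}^2 \,.
\]
For $\sigma \notin K$ the same formula gives $J_\sigma = 0$.

\subsection{The Dirac bracket}

Let $[\;,\,]$ be a Poisson bracket and let $C_1, C_2$ be functions with
$[C_1, C_2] = 2C_1$.
On the set $C_1 > 0$, Dirac's formula
\begin{equation} \label{eqn:dirac}
   \{f,g\} = [f,g] + \frac{[f,C_2][g,C_1] - [f,C_1][g,C_2]}{2C_1}
\end{equation}
defines another Poisson bracket.
For the canonical bracket of $T^*\R^{n+1}$ and the above constraints it
restricts to the canonical bracket of $T^*S^n$.
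Both facts are standard, see~\cite{CB}.

\begin{lemma} \label{lem:dirac}
   A mapping that preserves $[\;,\,]$ and pulls back $C_1, C_2$ to
   $C_1, C_2$ also preserves $\{\;,\,\}$.
   The functions $C_1, C_2$ and all Casimirs of $[\;,\,]$ are Casimirs of
   $\{\;,\,\}$, and at each point the rank of $\{\;,\,\}$ is that of
   $[\;,\,]$ minus two.
\end{lemma}

\begin{proof}
Everything except the rank is read off from~\eqref{eqn:dirac}.
As a skew form on covectors, $[\;,\,]$ is non-degenerate on the plane spanned
by $\dee C_1$ and $\dee C_2$.
The form $\{\;,\,\}$ has this plane in its kernel and agrees with $[\;,\,]$
on its skew-orthogonal complement.
\end{proof}

\section{Orthogonal Group Action}
\label{sec:orthogonal}

In this section $x,y \in \R^m$ belong to one eigenspace.
The invariants
\[
   V = \tfrac12 |x|^2 , \qquad T = \tfrac12 |y|^2 , \qquad S = \scap{x}{y}
\]
generate all polynomial invariants of $O(m)$, by the first fundamental
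theorem of invariant theory~\cite{weyl}.
Their canonical brackets are those of $\mathfrak{sl}(2,\R)$,
\begin{equation} \label{eqn:sl2}
   [V,T] = S , \qquad [V,S] = 2V , \qquad [T,S] = -2T \,.
\end{equation}
These relations define a Poisson structure on $\R^3$ with Casimir
$W = 4VT - S^2$, of rank two away from the origin.

\begin{lemma} \label{lem:orbits}
   The fibres of $(V,T,S)$ are the $O(m)$--orbits.
   The image is given by $V,T,W \ge 0$ if $m \ge 2$, and by $V,T \ge 0$,
   $W=0$ if $m = 1$.
\end{lemma}

\begin{proof}
Every pair can be written as
\begin{equation} \label{eqn:polar}
   x = \xi e , \qquad y = \eta e + \nu f
\end{equation}
with $e,f$ orthonormal and $\xi, \nu \ge 0$.
For $m=1$ the term $\nu f$ is absent.
For $\xi = 0$ we choose $e$ so that $\nu = 0$ and $\eta \ge 0$.
Then
\[
   (\xi, \eta, \nu) =
   \frac{(2V, S, \sqrt W)}{\sqrt{2V}} \;\mbox{ if } V > 0 , \qquad
   (\xi, \eta, \nu) = (0, \sqrt{2T}, 0) \;\mbox{ if } V = 0 \,.
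\]
Since $O(m)$ is transitive on the choices of $e,f$, the invariants determine
the orbit.
The same formulas provide a pre-image of every point of the stated set.
\end{proof}

\section{Reduction of the degenerate Neumann System}
\label{sec:reduction}

We now have one triple $(V_\sigma, T_\sigma, S_\sigma)$ for each eigenspace,
and different triples commute under $[\;,\,]$.
The constraints and the Hamiltonian are linear in these invariants,
\begin{equation} \label{eqn:linear}
   C_1 = 2 \sum V_\sigma , \qquad C_2 = \sum S_\sigma , \qquad
   H = \sum (T_\sigma + b_\sigma V_\sigma) \,.
\end{equation}
For parameters $w_\sigma \ge 0$ the Rosochatius Hamiltonian is
\[
   H_w(\xi, \eta) = \frac12 \sum
   \Bigl( \eta_\sigma^2 + b_\sigma \xi_\sigma^2
   + \frac{w_\sigma}{\xi_\sigma^2} \Bigr) ,
   \qquad (\xi,\eta) \in T^*S^\ell \subset T^*\R^{\ell+1} .
\]
Here and below, fractions with numerator $w_\sigma = 0$ are omitted.
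Where $x_\sigma \neq 0$ for all $\sigma \in K$, define
$R(x,y) = (\xi, \eta)$ by
\[
   (\xi_\sigma, \eta_\sigma) =
   \Bigl( \sqrt{2V_\sigma}, \frac{S_\sigma}{\sqrt{2V_\sigma}} \Bigr)
   \;\mbox{ for } \sigma \in K , \qquad
   (\xi_\sigma, \eta_\sigma) = (x_\sigma, y_\sigma)
   \;\mbox{ otherwise.}
\]

\begin{theorem} {\em (Regular Reduction)} \label{thm:regular}
   The mapping $R$ preserves the Dirac bracket.
   Let $\mu$ be a value of $\J$ with $\mu_\sigma \neq 0$ for all
   $\sigma \in K$.
   Then $R$ induces a symplectomorphism from $\J^{-1}(\mu)/\widetilde G_\mu$
   onto the open set
   \[
      U = \{ (\xi,\eta) \in T^*S^\ell :
      \xi_\sigma > 0 \mbox{ for } \sigma \in K \} \,.
   \]
   The reduced Hamiltonian is $H_w$, with $w_\sigma = |\mu_\sigma|^2$ for
   $\sigma \in K$ and $w_\sigma = 0$ otherwise.
\end{theorem}

\begin{proof}
By~\eqref{eqn:sl2},
$[\xi_\sigma, \eta_\sigma] = [V_\sigma, S_\sigma]/(2V_\sigma) = 1$ for
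$\sigma \in K$.
Moreover $C_1 = |\xi|^2$ and $C_2 = \scap{\xi}{\eta}$, so
Lemma~\ref{lem:dirac} gives the first claim.

On $\J^{-1}(\mu)$ the vectors $x_\sigma, y_\sigma$ span the oriented plane
of~$\mu_\sigma$.
Let $\psi_\sigma$ be the polar angle of $x_\sigma$ in this plane.
Formula~\eqref{eqn:polar}, with $\nu_\sigma = |\mu_\sigma|/\xi_\sigma$, shows
that $(\xi,\eta,\psi)$ identifies $\J^{-1}(\mu)$ with $U \times \T^K$.
The group $\widetilde G_\mu$ preserves $(\xi,\eta)$ and contains the
rotations of each plane, so its orbits are the tori.
In these co-ordinates
\[
   \scap{y}{\dee x} = \scap{\eta}{\dee \xi}
   + \sum_{\sigma \in K} |\mu_\sigma| \, \dee \psi_\sigma \,.
\]
The last sum is closed, whence the reduced form is
$\sum \dee \xi_\sigma \wedge \dee \eta_\sigma$.
Finally, $|y_\sigma|^2 = \eta_\sigma^2 + w_\sigma/\xi_\sigma^2$ turns $H$
into~$H_w$.
\end{proof}

\begin{remark}
If only the lengths $|\mu_\sigma| > 0$ are fixed, then~\eqref{eqn:polar}
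identifies the level set with the product of $U$ and the Stiefel manifolds of
orthonormal pairs $(e_\sigma, f_\sigma)$.
The momentum $|\mu_\sigma| \, e_\sigma \wedge f_\sigma$ records the oriented
plane of such a pair.
This is the bundle over a product of oriented Gra{\ss}mannians found
in~\cite{DH}.
\end{remark}

\noindent
To include vanishing momenta, let
$\chi = (V_\sigma, T_\sigma, S_\sigma)_{\sigma = 0, \ldots, \ell}$ be the
Hilbert mapping of~$G$.
Let $P \subset \R^{3\ell+3}$ be the set defined by $C_1 = 1$, $C_2 = 0$ and
$V_\sigma, T_\sigma, W_\sigma \ge 0$, with $W_\sigma = 0$ for
$\sigma \notin K$.
We write $P_w$ for its part where $W_\sigma = w_\sigma$ for all~$\sigma$.

\begin{theorem} {\em (Singular Reduction)} \label{thm:singular}
   The mapping $\chi$ induces homeomorphisms $T^*S^n/G \to P$ and
   $\J^{-1}(\mu)/G_\mu \to P_w$ for every value $\mu$ of $\J$, with $w$
   obtained from $\mu$ as above.
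   It takes the Dirac bracket to the Poisson bracket
   \[
   \begin{aligned}
      \{ V_\sigma, T_\tau \} &=
      S_\tau \Bigl( \delta_{\sigma\tau} - \frac{2V_\sigma}{C_1} \Bigr) , &
      \{ V_\sigma, S_\tau \} &=
      2V_\sigma \Bigl( \delta_{\sigma\tau} - \frac{2V_\tau}{C_1} \Bigr) , \\
      \{ T_\sigma, S_\tau \} &=
      -2T_\sigma \Bigl( \delta_{\sigma\tau} - \frac{2V_\tau}{C_1} \Bigr) ,
      \quad &
      \{ T_\sigma, T_\tau \} &=
      \frac{2(T_\sigma S_\tau - T_\tau S_\sigma)}{C_1} \,,
   \end{aligned}
   \]
   with $\{V_\sigma, V_\tau\} = \{S_\sigma, S_\tau\} = 0$.
   The functions $C_1$, $C_2$ and $W_\sigma$ are Casimirs.
   The rank is $2\ell$ minus twice the number of vanishing triples, and the
   reduced Hamiltonian is given by~\eqref{eqn:linear}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:orbits} the fibres of $\chi$ are the $G$--orbits and
$\chi(T^*S^n) = P$.
The group $G$ is transitive on the momentum values with given lengths.
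By equivariance, each orbit over $P_w$ therefore meets $\J^{-1}(\mu)$ in
exactly one $G_\mu$--orbit.
As $\chi$ is proper, the induced bijections are homeomorphisms.

Equip $\R^{3\ell+3}$ with $\ell+1$ copies of~\eqref{eqn:sl2} and with the
functions $C_1, C_2$ of~\eqref{eqn:linear}.
Lemma~\ref{lem:dirac} shows that $\chi$ preserves the Dirac brackets, and
gives the Casimirs and the rank.
The table is~\eqref{eqn:dirac} with the values
$[f,C_1] = 0, -2S_\sigma, -4V_\sigma$ and
$[f,C_2] = 2V_\sigma, -2T_\sigma, 0$ for
$f = V_\sigma, T_\sigma, S_\sigma$, respectively.
\end{proof}

\section{The Rosochatius system}
\label{sec:rosochatius}

Fix $w_\sigma \ge 0$, with $w_\sigma = 0$ for $\sigma \notin K$.
The phase space $M_w$ of $H_w$ is the subset of $T^*S^\ell$ where
$\xi_\sigma \neq 0$ whenever $w_\sigma > 0$.
The group $\Z_2^{\ell+1}$ acts on it by changing the signs of the pairs
$(\xi_\sigma, \eta_\sigma)$.

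\begin{theorem} \label{thm:rosochatius}
   The mapping $\chi_w$ given by
   \[
      V_\sigma = \frac{\xi_\sigma^2}{2} , \qquad
      T_\sigma = \frac{\eta_\sigma^2}{2} + \frac{w_\sigma}{2\xi_\sigma^2} ,
      \qquad S_\sigma = \xi_\sigma \eta_\sigma
   \]
   is Poisson for the bracket of Theorem~\ref{thm:singular}, pulls $H$ back
   to $H_w$, and induces a homeomorphism $M_w/\Z_2^{\ell+1} \to P_w$.
   Thus the reduced Rosochatius system coincides with the reduced Neumann
   system.
\end{theorem}

\begin{proof}
Under $[\xi_\sigma, \eta_\sigma] = 1$ the three functions
satisfy~\eqref{eqn:sl2}.
Substitution in~\eqref{eqn:linear} gives $|\xi|^2$, $\scap{\xi}{\eta}$
and~$H_w$, so Lemma~\ref{lem:dirac} applies.
Furthermore $4V_\sigma T_\sigma - S_\sigma^2 = w_\sigma$, so $\chi_w$ maps
$M_w$ into~$P_w$.
Conversely, take a point of~$P_w$.
If $V_\sigma > 0$, the solutions are
$(\xi_\sigma, \eta_\sigma) = \pm (2V_\sigma, S_\sigma)/\sqrt{2V_\sigma}$.
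If $V_\sigma = 0$, then $w_\sigma = -S_\sigma^2$ forces
$w_\sigma = S_\sigma = 0$, and the solutions are
$\pm (0, \sqrt{2T_\sigma})$.
Hence each fibre is one orbit.
A bound on $T_\sigma$ bounds $\eta_\sigma$, and keeps $\xi_\sigma$ away from
zero when $w_\sigma > 0$.
So $\chi_w$ is proper, and the induced bijection is a homeomorphism.
\end{proof}

\section{Convexity}
\label{sec:convexity}

For any index with $m_\sigma = 2$ we now allow $J_\sigma$ to be replaced by
the signed momentum $\det(x_\sigma, y_\sigma)$.
The Casimir mapping $J = (J_\sigma)$ takes values in the convex cone
$Q \subseteq \R^K$ defined by $j_\sigma \ge 0$ for the unsigned indices.
We put $j_\sigma = 0$ for $\sigma \notin K$, and
\[
   \omega_\sigma = \omega_\sigma(\beta) = \sqrt{b_\sigma - \beta}
   \qquad \mbox{for } \beta \le b_0 \,.
\]

\subsection{The Energy--Casimir mapping}

\begin{theorem} {\em (Image of the Energy--Casimir mapping)}
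   \label{thm:image}
   The image of $\EC = (H,J) : T^*S^n \to \R \times Q$ consists of the pairs
   $(h,j)$ that satisfy
   \begin{equation} \label{eqn:bound}
      2h \;\ge\; \beta + 2 \sum \omega_\sigma(\beta) \, |j_\sigma|
      \qquad \mbox{for all } \beta \le b_0 \,.
   \end{equation}
   In particular, it is closed and convex.
\end{theorem}

\begin{proof}
Since $\sum |x_\sigma|^2 = 1$ and $|J_\sigma| \le |x_\sigma| |y_\sigma|$,
every point of $T^*S^n$ satisfies
\[
   2H - \beta
   = \sum \left( |y_\sigma|^2 + \omega_\sigma^2 |x_\sigma|^2 \right)
   \ge 2 \sum \omega_\sigma |x_\sigma| |y_\sigma|
   \ge 2 \sum \omega_\sigma |J_\sigma| \,.
\]

Conversely, let $(h,j) \in \R \times Q$ satisfy~\eqref{eqn:bound}.
We first find $\beta \le b_0$ and a unit vector $\xi \in \R^{\ell+1}$ with
\begin{equation} \label{eqn:radii}
   |j_\sigma| = \omega_\sigma(\beta) \, \xi_\sigma^2
   \qquad \mbox{for all } \sigma \,.
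\end{equation}
The function $\varphi(\beta) = \sum |j_\sigma|/\omega_\sigma(\beta)$ is
continuous for $\beta < b_0$ and tends to $0$ as $\beta \to -\infty$.
If $\varphi(\beta) = 1$ for some $\beta$, solving~\eqref{eqn:radii} gives a
unit vector.
Otherwise $\varphi < 1$ throughout, and letting $\beta \to b_0$ shows that
$j_0 = 0$ and $\sum_{\sigma \ge 1} |j_\sigma|/\omega_\sigma(b_0) \le 1$.
In this case take $\beta = b_0$, solve~\eqref{eqn:radii} for $\sigma \ge 1$,
and choose $\xi_0$ so that $|\xi| = 1$.
For $\sigma = 0$ both sides of~\eqref{eqn:radii} then vanish.

Because of~\eqref{eqn:bound} and $\ell \ge 1$, there is a vector
$\eta \in \R^{\ell+1}$ with
\[
   \scap{\xi}{\eta} = 0 , \qquad
   |\eta|^2 = 2h - \beta - 2 \sum \omega_\sigma |j_\sigma| \,.
\]
Choose orthonormal $e_\sigma, f_\sigma \in \R^{m_\sigma}$, oriented according
to the sign of $j_\sigma$ for a signed index, and put
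\begin{equation} \label{eqn:point}
   x_\sigma = \xi_\sigma e_\sigma , \qquad
   y_\sigma = \eta_\sigma e_\sigma + \omega_\sigma \xi_\sigma f_\sigma \,.
\end{equation}
If $m_\sigma = 1$ no $f_\sigma$ is needed, as $j_\sigma = 0$ gives
$\omega_\sigma \xi_\sigma = 0$.
Then $|x| = 1$, $\scap{x}{y} = 0$ and $J = j$, while
\[
   2H - \beta = |\eta|^2 + 2 \sum \omega_\sigma^2 \xi_\sigma^2
   = |\eta|^2 + 2 \sum \omega_\sigma |j_\sigma| = 2h - \beta \,.
\]
So $(h,j)$ is attained.
Finally, each inequality in~\eqref{eqn:bound} defines a closed convex set,
because $\omega_\sigma \ge 0$.
\end{proof}

\begin{remark}
The standing assumption $\ell \ge 1$ is necessary.
For $\ell = 0$, the geodesic flow, we have $2H = b_0 + J_0^2$, and the image
of $\EC$ lies on a parabola.
\end{remark}

\subsection{The Casimir mapping at fixed energy}

The energy surface $H = h$ is non-empty exactly when $2h \ge b_0$.
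Let $D_h \subset \R^K$ be its image under $J$, and let
\[
   \Delta = \Bigl\{ j \in Q : \sum |j_\sigma| \le 1 \Bigr\} \,.
\]
This convex polyhedron is a simplex if no index is signed, and a
cross-polytope if all indices in $K$ are signed.

\begin{theorem} {\em (Convexity and polyhedral limit)} \label{thm:slice}
   The set $D_h$ is compact and convex for every~$h$.
   For $2h > b_\ell$ we have
   \begin{equation} \label{eqn:sandwich}
      \sqrt{2h - b_\ell} \; \Delta \;\subseteq\; D_h \;\subseteq\;
      \sqrt{2h - b_0} \; \Delta \,.
   \end{equation}
   As $h \to \infty$, the set $D_h/\sqrt{2h}$ and its boundary converge to
   $\Delta$ and $\partial \Delta$ in the Hausdorff metric, with error
   $O(1/h)$.
\end{theorem}

\begin{proof}
The energy surface is compact, and $D_h$ is a slice of the convex set in
Theorem~\ref{thm:image}.
Write $r = \sqrt{2h - b_\ell}$ and $s = \sqrt{2h - b_0}$.
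If $j \in r\Delta$, then for all $\beta \le b_0$
\[
   \beta + 2 \sum \omega_\sigma |j_\sigma| \le \beta + 2 \omega_\ell r
   \le \beta + \omega_\ell^2 + r^2 = 2h \,,
\]
so $j \in D_h$.
If $j \in D_h$, use~\eqref{eqn:bound} with $\beta = b_0 - s^2$.
Then $\omega_\sigma \ge s$, and
$2s \sum |j_\sigma| \le 2h - \beta = 2s^2$.
This proves~\eqref{eqn:sandwich}.

Consequently $s\Delta$ contains $D_h$ and lies within distance
$\varepsilon = s - r = O(h^{-1/2})$ of it.
The boundaries are $\varepsilon$--close as well.
Indeed, a point of $\partial(s\Delta)$ is not interior to $D_h$, so it lies
within $\varepsilon$ of $\partial D_h$.
If $a \in \partial D_h$ and $u$ is the outer unit normal of a supporting
hyperplane at $a$, then $a + \varepsilon u$ is not interior to $s\Delta$, so
$a$ lies within $\varepsilon$ of $\partial(s\Delta)$.
Now divide by $\sqrt{2h}$ and use $s/\sqrt{2h} = 1 + O(1/h)$.
\end{proof}

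\begin{remark}
The proof of Theorem~\ref{thm:image} also describes the boundary.
The least energy at given $j$ is the convex function
\[
   h_c(j) = \max_{\beta \le b_0}
   \Bigl( \frac{\beta}{2} + \sum \omega_\sigma(\beta) |j_\sigma| \Bigr) ,
\]
and it is attained at the point~\eqref{eqn:point} with $\eta = 0$.
This point is a relative equilibrium, since
$x_\sigma(t) = \xi_\sigma
(e_\sigma \cos \omega_\sigma t + f_\sigma \sin \omega_\sigma t)$
solves~\eqref{eqn:motion} with $\lambda = \beta$.

Suppose that all $m_\sigma \ge 2$ and all $j_\sigma > 0$.
Then $\varphi$ increases strictly from $0$ to~$\infty$, so $j$ lies on
exactly one of the hyperplanes $\sum j_\sigma/\omega_\sigma(\beta) = 1$.
On the positive part of that hyperplane $h_c$ is the affine function
$\beta/2 + \sum \omega_\sigma j_\sigma$.
The hypersurface $h_c = h$ is therefore ruled by pieces of
$(\ell-1)$--dimensional affine subspaces, as observed in~\cite{DH}.
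\end{remark}

\end{document}
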